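\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fri}{{\mathfrak i}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
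\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nin}{\noindent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Orthogonal tuples of Euler elements.\\
Classification, fundamental groups and twists of order two}
\author{Claude}
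\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morinelli, Neeb and \'Olafsson classified orthogonal pairs of Euler elements in
simple real Lie algebras. We classify orthogonal tuples of any length in any
finite-dimensional real Lie algebra up to inner automorphisms. Such tuples are
built from homomorphic images of the boosts in the Lorentz algebras
$\so_{1,n}(\R)$. For simple Lie algebras we give representatives and closed
formulas for the number of classes. We compute the fundamental groups of all
orbits. Finally, we show that the central twist of a mutually orthogonal pair
has trivial square in the simply connected group exactly when the pair extends to
a mutually orthogonal triple.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be a finite-dimensional real Lie algebra. An element $h\in\g$ is an
{\it Euler element} if $\ad h\neq0$ and $(\ad h)^3=\ad h$. It determines the
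involutive automorphism
\[ \tau_h:=e^{\pi i\ad h}=\1-2(\ad h)^2 , \]
whose fixed space is $\ker(\ad h)$. In Algebraic Quantum Field Theory, Euler
elements generate the modular groups of wedge regions, and the involutions
$\tau_h$ correspond to modular conjugations (\cite{MN21,MN24}). A pair $(h,k)$ of
Euler elements is {\it orthogonal} if $\tau_h(k)=-k$. The model case consists of
two Lorentz boosts in perpendicular directions.

Morinelli, Neeb and \'Olafsson classified orthogonal pairs in {\it simple} Lie
algebras under the group $\Inn(\g)$ of inner automorphisms
(\cite[Thm.~2.9]{MNO25}). In \cite{MNO26} they use such pairs to prove
Bisognano--Wichmann and Spin--Statistics Theorems. The model case already
suggests a larger problem. The boosts along the axes of $\R^{1,d}$ form a family
of $d$ mutually orthogonal Euler elements, and the Poincar\'e algebra is not
simple. We therefore remove both restrictions, on the number of elements and on
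the Lie algebra.

We call a tuple $(h_1,\dots,h_n)$ of Euler elements {\it orthogonal} if
$\tau_{h_i}(h_j)=-h_j$ for $i<j$, and an {\it $n$-frame} if this holds for all
$i\ne j$. The two notions differ in general, even for $n=2$. Our results are:
\begin{itemize}
\item A normal form, with a complete conjugacy criterion, for orthogonal
 $n$-tuples in an arbitrary Lie algebra (Theorem~\ref{thm:red}). The invariants
 are an element of the radical and, for each simple factor of a Levi complement,
 a conjugacy class of frames of length at most $n$.
\item The classification of $n$-frames in all simple Lie algebras, for all
 $n\ge2$ (Theorem~\ref{thm:class}). The case $n=2$ is \cite[Thm.~2.9]{MNO25}.
\item The fundamental group of every orbit of orthogonal tuples
 (Theorems~\ref{thm:red}(d) and~\ref{thm:pi1}). For a single Euler element in a
 simple Lie algebra, only the trivial group, $\Z_2$ and $\Z$ occur
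 (\cite[Thm.~4.1]{MNO25}). For frames, every finite cyclic $2$-group occurs.
\item A $2$-frame $(h,k)$ in an arbitrary Lie algebra extends to a $3$-frame if
 and only if it is conjugate to $(k,h)$, if and only if $\exp(4\pi[h,k])=e$ in
 the simply connected group (Theorem~\ref{thm:twist}).
\end{itemize}

We use the classification of single Euler elements from \cite{MN21}. The results
of \cite{MNO25} enter for pairs in the Lie algebras of type $E_7$ and in
Section~\ref{sec:twist}. In ten classical families, frames are Clifford module
structures, and our method there is the classical one of \cite{ABS64} and
\cite[\S24]{Mi63}, organized by Wall's ten graded division algebras \cite{Wa64}.
For these families the {\it maximal length} of a frame is known: it is a
generalized Hurwitz--Radon number, computed by Kannaka and Tojo
\cite[Thm.~B]{KT26}. Our concern is the set of conjugacy classes. Related compact
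configurations are Wolf's geodesic spheres in Grassmannians \cite{Wo63} and
Quast's chains of centrioles in compact Lie groups (\cite{Qu10}, see also
\cite{EH16}). The latter include a chain for $E_7$ and are closely related to our
results for complex $\g$.

Section~\ref{sec:tuples} describes the Lie algebra generated by an orthogonal
tuple and reduces the classification to simple Lie algebras, which are treated in
Section~\ref{sec:simple}. Fundamental groups are computed in
Section~\ref{sec:pi1}, and twists are studied in Section~\ref{sec:twist}.

\medskip
\nin{\bf Notation and conventions:}
\begin{itemize}
\item Lie algebras are real and finite-dimensional. Complex Lie algebras are
 regarded as real ones. We write $G_e$ for the identity component of a Lie group
 $G$.
\item $\cE(\g)$ is the set of Euler elements, and
 $\overline\cE(\g):=\cE(\g)\cup\fz(\g)=\{x:(\ad x)^3=\ad x\}$. The eigenspaces of
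 $\ad h$ are denoted $\g_\lambda(h)$.
\item ``Conjugate'' refers to $\Inn(\g)$. For a tuple $F$, we write $\cO_F$ for
 its orbit and $G^F$ for its stabilizer in a group $G$. An Euler element $h$ is
 {\it symmetric} if $-h\in\cO_h$.
\item $\Sp_m$ is the compact symplectic group, and $V_n(\R^q)$ is the manifold of
 orthonormal $n$-tuples in~$\R^q$.
\end{itemize}

\section{Orthogonal tuples of Euler elements}\label{sec:tuples}

We first show that an orthogonal tuple generates a reductive Lie algebra. This
allows us to conjugate the tuple into a normal form adapted to a Levi
decomposition. Throughout, we use that $\tau_h(k)=-k$ is equivalent to
$(\ad h)^2k=k$.

\subsection{Frames and Lorentz algebras}

Let $b_i:=E_{0i}+E_{i0}$, $1\le i\le n$, be the standard boosts in
$\so_{1,n}(\R)$. They satisfy
\begin{equation}\label{eq:lts}
 [[b_i,b_j],b_l]=\delta_{jl}b_i-\delta_{il}b_j .
\end{equation}
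For $n=2$, the following lemma is essentially contained in
\cite[Thm.~2.6]{MNO25}.

\begin{lem}\label{lem:frame}
For $n\ge2$, the map $\varphi\mapsto(\varphi(b_1),\dots,\varphi(b_n))$ is a
bijection from the set of homomorphisms $\varphi\colon\so_{1,n}(\R)\to\g$ with
$\varphi(b_1)\in\cE(\g)$ onto the set of $n$-frames.
\end{lem}

\begin{proof}
The $b_i$ generate $\so_{1,n}(\R)$ and are mutually conjugate. Together with
\eqref{eq:lts}, this shows that the map is well defined and injective.

Let $(h_1,\dots,h_n)$ be a frame. For distinct $i,j,l$, the involution
$\tau_{h_l}$ fixes $[h_i,h_j]$, so $[[h_i,h_j],h_l]=0$. Since also
$(\ad h_i)^2h_j=h_j$ for $i\neq j$, the $h_i$ satisfy \eqref{eq:lts}. Define a
linear map by $\varphi(b_i)=h_i$ and $\varphi([b_i,b_j])=[h_i,h_j]$. The elements
$y$ with $\varphi([y,x])=[\varphi(y),\varphi(x)]$ for all $x$ form a subalgebra
containing all $b_i$. Hence $\varphi$ is a homomorphism.
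\end{proof}

As $\so_{1,n}(\R)$ is simple, $\varphi$ is injective. Moreover, the natural action
of $\SO_n$ on the span of a frame is induced by inner automorphisms of $\g$. In
particular, for $n\geq2$ the entries of an $n$-frame are symmetric and mutually
conjugate.

\begin{lem}\label{lem:pair}
Let $(h,k)$ be an orthogonal pair, $h':=(\ad k)^2h$ and $h'':=h-h'$. Then $(h',k)$
is a $2$-frame, $h''\in\overline\cE(\g)$, and $h''$ centralizes the ideal
generated by $k$.
\end{lem}

\begin{proof}
We have $[k,h'']=0$ because $(\ad k)^3=\ad k$. The involution $\tau_h$ fixes $h'$,
so $h,h',h''$ commute. Thus $h''$ commutes with $z:=[h,k]=[h',k]$, and
\[ [h',z]=[h,z]=k,\qquad [k,z]=-h'. \]
Hence $b_1\mapsto h'$, $b_2\mapsto k$ defines a homomorphism on $\so_{1,2}(\R)$.
Then $h'$ is conjugate to $k$, so $(h',k)$ is a frame by Lemma~\ref{lem:frame}.

The automorphism $e^{\pi\ad z}$ maps $h=h''+h'$ to $h''-h'$. So every joint
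eigenvalue $(\lambda',\lambda'')$ of the commuting diagonalizable operators
$\ad h'$, $\ad h''$ satisfies $\lambda''\pm\lambda'\in\{0,\pm1\}$. If
$\lambda'=0$, then $\lambda''\in\{0,\pm1\}$, and if $\lambda'=\pm1$, then
$\lambda''=0$. Therefore $h''\in\overline\cE(\g)$, and $h''$ centralizes the
subalgebra generated by $\g_1(h')+\g_{-1}(h')$. This subalgebra is an ideal
containing $k$.
\end{proof}

\begin{prop}\label{prop:dec}
Let $h_1,\dots,h_n\in\overline\cE(\g)$ satisfy $(\ad h_i)^2h_j=h_j$ for $i<j$.
Then the subalgebra generated by these elements has the form $\R y\oplus\fl$,
where $y\in\overline\cE(\g)$ commutes with $\fl$, and $\fl$ is a direct sum of
ideals isomorphic to $\so_{1,m}(\R)$ for distinct $m\in\{2,\dots,n\}$. Moreover,
$h_1-y,h_2,\dots,h_n\in\fl$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ take $y=h_1$. Let $n\ge2$. If $h_n=0$, we omit
it. Otherwise the relations show that no $h_i$ is central, so all are Euler
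elements. Let $\fri$ be the ideal generated by $k:=h_n$. For $i<n$, put
\[ a_i:=(\ad k)^2h_i\in\fri,\qquad c_i:=h_i-a_i . \]
By Lemma~\ref{lem:pair}, $(a_i,k)$ is a frame, $c_i\in\overline\cE(\g)$ and
$[c_i,\fri]=\{0\}$. For $i<j<n$ we thus have
\[ a_j+c_j=(\ad h_i)^2h_j=(\ad a_i)^2a_j+(\ad c_i)^2c_j . \]
Since $\tau_k$ negates each $a_i$ and fixes each $c_i$, this splits into
$(\ad a_i)^2a_j=a_j$ and $(\ad c_i)^2c_j=c_j$.

The element $a_j$ is conjugate to $k$, hence also generates $\fri$. By
Lemma~\ref{lem:pair}, $a_i-(\ad a_j)^2a_i$ commutes with $k$, so it is fixed by
$\tau_k$. It is also negated by $\tau_k$, hence zero. Thus
$(a_1,\dots,a_{n-1},k)$ is a frame and generates a copy of $\so_{1,n}(\R)$. This
copy commutes with $c_1,\dots,c_{n-1}$, to which the induction hypothesis applies.
\end{proof}

\subsection{Reduction to simple Lie algebras}

Fix a Levi decomposition $\g=\fr\rtimes\fs$, with simple ideals
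$\fs_1,\dots,\fs_L$ of $\fs$. The centralizer $\fz_\g(\fs)$ is contained in $\fr$,
hence solvable. Fix a Cartan subalgebra $\fc$ of $\fz_\g(\fs)$.

\begin{defn}
A tuple is {\it standard} if it has the form
\[ F=(a+x_1,x_2,\dots,x_n),\qquad a\in\fc,\quad x_i\in\fs, \]
and the component of $(x_1,\dots,x_n)$ in each $\fs_j$ is $(F_j,0,\dots,0)$, where
$F_j$ is an $m_j$-frame of $\fs_j$ and $0\le m_j\le n$. Here a $1$-frame is an
Euler element, and a $0$-frame is the empty tuple.
\end{defn}

\begin{thm}[Reduction Theorem]\label{thm:red}
For every Lie algebra $\g$ and every $n\geq1$, the following hold.
\begin{itemize}
\item[\rm(a)] A standard tuple is orthogonal if and only if its entries are Euler
 elements of $\g$.
\item[\rm(b)] Every orthogonal tuple is conjugate to a standard one.
\item[\rm(c)] Two standard orthogonal tuples $F,F'$ are conjugate if and only if
 $a=a'$ and, for every $j$, we have $m_j=m_j'$ and $F_j'\in\Inn(\fs_j)F_j$.
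\item[\rm(d)] For a standard orthogonal tuple, $\cO_F$ is homotopy equivalent to
 $\prod_j\cO_{F_j}$.
\end{itemize}
\end{thm}

\begin{proof}
Assertion (a) follows from $[a,\fs]=\{0\}$ by computing in each $\fs_j$.

\nin{\bf Step 1: Proof of (b).} Let $\R y\oplus\fl$ be as in
Proposition~\ref{prop:dec}. It acts semisimply on $\g$. By Mostow's theorem
\cite{Mo56}, a group of automorphisms acting semisimply preserves a Levi
complement. After conjugation, we may therefore assume that $\R y\oplus\fl$ lies
in the normalizer $\fz_\g(\fs)\oplus\fs$ of $\fs$. As $\fz_\g(\fs)$ is solvable,
$\fl\subseteq\fs$.

Write $y=a+x$ with $a\in\fz_\g(\fs)$ and $x\in\fs$. Then $x\in\overline\cE(\fs)$,
so $x$ is diagonalizable over $\R$ in every finite-dimensional $\fs$-module.
Hence $\ad a=\ad y-\ad x$ is diagonalizable on $\g$. Semisimple elements lie in
Cartan subalgebras, and the Cartan subalgebras of a solvable Lie algebra are
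conjugate (\cite[Ch.~VII, \S\S2,3]{Bo}). So we can achieve $a\in\fc$ by an inner
automorphism fixing $\fs$ pointwise.

Now consider the components of the tuple in $\fs_j$. If one of them is non-zero,
then so are all earlier ones, by orthogonality. The non-zero components form a
frame, because $h''=0$ in Lemma~\ref{lem:pair} when the Lie algebra is simple.
Hence the tuple is standard.

\nin{\bf Step 2: The action of the radical.} Let $G=R\rtimes S$ be the simply
connected group with Lie algebra $\g$. The ideal $\fn:=[\g,\fr]$ acts nilpotently
on $\g$, and $N:=\exp\fn$ is a closed, simply connected, nilpotent normal
subgroup. Let $F$ be standard and orthogonal. The subalgebra generated by $F$
acts semisimply on $\fr$, so $\fr=\fn+\fz_\fr(F)$. Consequently,
\begin{equation}\label{eq:RN}
 R=NR^F,\qquad R.F=N.F .
\end{equation}

\nin{\bf Step 3: Proof of (c).} The conditions are sufficient because $S$ fixes
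$a$. Conversely, let $F'=g_Rg_S.F$ with $g_R\in R$ and $g_S\in S$. Projecting to
$\fs$ gives the conditions on $m_j$ and $F_j$. Replacing $F$ by $g_S.F$, we may
assume that $x_i=x_i'$ for all $i$ and, by \eqref{eq:RN}, that $F'=e^{\ad u}F$
with $u\in\fn$. With $h:=a+x_1$ and $\Phi(t):=(e^t-1)/t$, we get
\[ w:=a'-a=e^{\ad u}h-h=\Phi(\ad u)[u,h]\in\fn . \]
As in Step~1, $\ad a$ and $\ad a'$ are diagonalizable. Since $\fc$ is nilpotent,
$a$ and $a'$ are central in $\fc$, so they commute. Thus $\ad w$ is both
diagonalizable and nilpotent, and $w$ is central in $\g$. The invertible operator
$\Phi(\ad u)$ therefore fixes $w$, so that $w=[u,h]$. Hence $w$ lies in the kernel
and in the image of the diagonalizable operator $\ad h$, and $w=0$.

\nin{\bf Step 4: Proof of (d).} An element of $S$ fixes $(x_1,\dots,x_n)$ if and
only if it fixes $F$. So the projection $\cO_F\to\prod_j\cO_{F_j}$ is a
homogeneous fiber bundle with fiber $R/R^F\cong N/N^F$. Since $\fn$ acts
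nilpotently, $N^F=\exp\fz_\fn(F)$ is connected. The fiber is therefore
diffeomorphic to a vector space.
\end{proof}

For a standard frame with $n\ge2$, we have $h_1=(\ad h_2)^2h_1\in\fs$, so $a=0$.
As the entries of a frame are conjugate, we obtain:

\begin{cor}
For $n\ge2$, the conjugacy classes of $n$-frames in $\g$ correspond bijectively to
the classes of those $n$-frames in $\fs$ whose first entry acts on $\fr$ with
eigenvalues in $\{0,\pm1\}$.
\end{cor}

\section{The classification of frames in simple Lie algebras}\label{sec:simple}

In this section $\g$ is simple and $n\ge2$. For a symmetric Euler element $h$,
let $\nu_n(\g,h)$ be the number of conjugacy classes of $n$-frames with entries in
$\cO_h$.

\subsection{Symmetric Euler elements and the main theorem}

By \cite[Thm.~3.10]{MN21} (see also \cite[Table~2]{MNO25}), every such pair
$(\g,h)$ is isomorphic to one of the following. The families overlap in low
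dimensions.
\begin{itemize}
\item[(I)] {\it Clifford type:} $\g\subseteq\End(V)$ is as in Table~1 and
 $(2h)^2=\1$. In $\so_{2r,2r}(\R)$ and $\so_{4r}(\C)$ these elements $h$ form two
 conjugacy classes, exchanged by a reflection in the group $\widehat K$ of the
 table. In the other rows there is one class of symmetric Euler elements.
\item[(II)] {\it Boost type:} $\g$ is a simple Lie algebra $\so_{p,q}(\R)$ with
 $p,q\geq1$, or $\so_q(\C)$, and $h$ has the eigenvalues $1,0,\dots,0,-1$ in the
 defining representation.
\item[(III)] {\it Exceptional type:} $\g$ is $\fe_7(\C)$, $\fe_{7(-25)}$ or
 $\fe_{7(7)}$.
\end{itemize}

\begin{center}
\begin{tabular}{||l|l|l|l|c|c|c||}\hline
$\g$ & $V$ & $\eps v$ & $\widehat K$ & period & $s$ & $c$\\ \hline\hline
$\fsl_{2r}(\R)$, $r\ge2$ & $\R^{2r}$ & none & $\OO_{2r}$ & 8 & 0 & 2\\
$\so_{2r,2r}(\R)$, $r\ge2$ & $\R^{4r}$ & $I_{2r,2r}v$ & $\OO_{2r}\times\OO_{2r}$ & 8 & 1 & 2\\
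$\so_{4r}(\C)$, $r\ge2$ & $\C^{4r}$ & $\bar v$ & $\OO_{4r}$ & 8 & 2 & 1\\
$\so^*(4r)$, $r\ge2$ & $\bH^{2r}$ & $iv$ & $\U_{2r}$ & 8 & 3 & 1\\
$\fsl_{2r}(\bH)$ & $\bH^{2r}$ & none & $\Sp_{2r}$ & 8 & 4 & 1\\
$\fu_{r,r}(\bH)$ & $\bH^{2r}$ & $I_{r,r}v$ & $\Sp_r\times\Sp_r$ & 8 & 5 & 1\\
$\fsp_{2r}(\C)$ & $\C^{2r}$ & $J\bar v$ & $\Sp_r$ & 8 & 6 & 1\\
$\fsp_{2r}(\R)$ & $\R^{2r}$ & $Jv$ & $\U_r$ & 8 & 7 & 1\\ \hline
$\fsl_{2r}(\C)$ & $\C^{2r}$ & none & $\U_{2r}$ & 2 & 0 & 1\\
$\su_{r,r}(\C)$ & $\C^{2r}$ & $I_{r,r}v$ & $\U_r\times\U_r$ & 2 & 1 & 1\\ \hline
\end{tabular}\\[2mm]
Table 1: Clifford type. Here $J$ is the standard symplectic matrix, and scalars
act on $V$ from the right.
\end{center}

For the rows of period $8$, define $d(t)$ by
\[ (d(0),\dots,d(7))=(1,1,2,4,8,8,16,16),\qquad d(t+8)=16\,d(t). \]
For the rows of period $2$, put $d(t):=2^{\lfloor t/2\rfloor}$. We also put
\[ \beta_n(p,q):=\begin{cases}
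 0&\text{if } n>q,\\
 2&\text{if } n=q, \text{ and } q \text{ is even or } p=1,\\
 1&\text{otherwise.}\end{cases} \]

\begin{thm}[Classification Theorem for frames]\label{thm:class}
Let $h$ be a symmetric Euler element in a simple Lie algebra $\g$, and $n\ge2$.
\begin{itemize}
\item[\rm(I)] For Clifford type, let
 \[ m:=\frac{r\,d(s+2)}{d(s+n)} . \]
 If $m$ is not an integer, then $\nu_n(\g,h)=0$. Otherwise
 \[ \nu_n(\g,h)=\begin{cases}
  c\,(m+1)&\text{if the period is $8$ and $s+n\equiv1 \bmod 4$,}\\
  m+1&\text{if the period is $2$ and $s+n$ is odd,}\\
  c&\text{in all other cases.}\end{cases} \]
\item[\rm(II)] For boost type,
 \[ \nu_n(\so_{p,q}(\R),h)=\beta_n(p,q)+\beta_n(q,p),\qquad
    \nu_n(\so_q(\C),h)=\beta_{n+1}(2,q)+2\delta_{n,3}. \]
\item[\rm(III)] For $\fe_7(\C)$, $\fe_{7(-25)}$ and $\fe_{7(7)}$, the pair
 $(\nu_2,\nu_3)$ equals $(1,4)$, $(4,0)$ and $(2,0)$, respectively, and $\nu_n=0$
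 for $n\ge4$.
\end{itemize}
\end{thm}

The proof occupies the next three subsections and produces representatives of all
classes. Fix a Cartan decomposition $\g=\fk\oplus\fp$, and let $K$ be the connected
subgroup of $G=\Inn(\g)$ with Lie algebra $\fk$. We use the following standard
reduction.

\begin{lem}\label{lem:compact}
Every frame is conjugate to a frame in $\fp$. Two frames in $\fp$ are conjugate if
and only if they are conjugate under $K$. For a frame $F$ in $\fp$, the inclusion
$K.F\to\cO_F$ is a homotopy equivalence.
\end{lem}

\begin{proof}
A Cartan involution of a semisimple subalgebra extends to $\g$ (\cite{Mo55}), and
Cartan involutions of $\g$ are conjugate. With Lemma~\ref{lem:frame}, this gives
the first assertion.

Let $F=(h_i)$ lie in $\fp$. Suppose that $g=g_0e^{\ad x}$, with $g_0\in K$ and
$x\in\fp$, maps $F$ into $\fp$. Applying the Cartan involution to
$e^{\ad x}h_i\in\fp$ gives $e^{2\ad x}h_i=h_i$, hence $[x,h_i]=0$. Thus
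$g.F=g_0.F$ and $G^F=K^Fe^{\ad\fz_\fp(F)}$. So the inclusions $K\to G$ and
$K^F\to G^F$ are homotopy equivalences, and hence so is $K/K^F\to G/G^F$.
\end{proof}

\subsection{Clifford type}\label{subsec:cliff}

\begin{proof}[Proof of Theorem~\ref{thm:class}{\rm(I)}]
Let $\K$ be the field of scalars of $V$ in Table~1. We regard $V$ as a real
euclidean space and write $x^\top$ for the adjoint of $x$. Then $\g$ is the
commutator algebra of
\[ \{x\in\End_\K(V): x^\top\eps+\eps x=0\}, \]
where the condition is omitted if there is no $\eps$. We use the Cartan involution
$x\mapsto-x^\top$. Let $A$ be the real algebra generated by the scalar
multiplications and $\eps$. Then $\widehat K$ is the group of orthogonal maps
commuting with $A$, and $K=\Ad(\widehat K_e)$.

\nin{\bf Step 1: Frames as modules.} If $\gamma=2h$ satisfies $\gamma^2=\1$, then
$\tau_h(x)=\gamma x\gamma$. So the frames of Clifford type in $\fp$ are the tuples
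$\frac12(\gamma_1,\dots,\gamma_n)$ of symmetric $\K$-linear maps with
\begin{equation}\label{eq:cliff}
 \gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}\1,\qquad
 \gamma_i\eps=-\eps\gamma_i .
\end{equation}
Such maps automatically lie in $\g$, since $(\ad\gamma_i)^2\gamma_j=4\gamma_j$ for
$i\ne j$. Let $A_n$ be the algebra obtained from $A$ by adjoining generators
$\gamma_i$ that commute with the scalars and satisfy \eqref{eq:cliff}. Each frame
turns $V$ into an $A_n$-module. By polar decomposition of intertwiners, two frames
are $\widehat K$-conjugate if and only if their modules are isomorphic.

Conversely, let $W$ be an $A_n$-module with $\dim W=\dim V$. Averaging over a
finite group, we find a scalar product on $W$ for which the unit scalars, $\eps$
and the $\gamma_i$ are orthogonal. The algebra $A$ is simple, except when $\eps$
is a central involution. In that case $A$ has two simple summands, and $\gamma_1$
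exchanges the eigenspaces of $\eps$, so these have equal dimension. In either case
$W\cong V$ as an $A$-module, and the isomorphism can be chosen isometric. Hence
the $\widehat K$-orbits of frames correspond to the isomorphism classes of
$A_n$-modules of dimension $\dim V$.

\nin{\bf Step 2: The algebras $A_n$.} Let $\Cl_{a,b}$ be the real Clifford algebra
with $a$ generators of square $1$ and $b$ generators of square $-1$. For period
$8$ and $s=0,\dots,7$, the algebra $A_n$ is
\[ \Cl_{n,0},\quad \Cl_{n+1,0},\quad \Cl_{n+2,0},\quad \Cl_{n+3,0},\quad
   \bH\otimes\Cl_{n,0},\quad \Cl_{n,3},\quad \Cl_{n,2},\quad \Cl_{n,1}. \]
The additional generators are $\eps$ for $s=1,7$; they are $\eps$ and $i\eps$ for
$s=2,6$; and they are the products of $\eps$ with the three imaginary units for
$s=3,5$. We recall from \cite[\S\S I.4, I.5]{LM89} that
\[ \Cl_{a+1,b+1}\cong M_2(\Cl_{a,b}),\quad \Cl_{a+8,b}\cong M_{16}(\Cl_{a,b}),\quad
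   \Cl_{n+4,0}\cong M_2(\bH)\otimes\Cl_{n,0}. \]
Thus $M_\mu(A_n)\cong\Cl_{t,0}$ for $t:=s+n$, where $\mu=1,1,1,1,2,2,4,8$ in the
respective rows. The irreducible $\Cl_{t,0}$-modules have real dimension $d(t)$.
There are two of them for $t\equiv1\bmod4$, and one otherwise. In each row
$\dim_\R V=r\,d(s+2)/\mu$, so $V$ has to be a sum of $m$ irreducible
$A_n$-modules.

For period $2$, the algebra $A_n$ is the complex Clifford algebra with $t=s+n$
generators. It has two irreducible modules for odd $t$ and one for even $t$, of
complex dimension $d(t)$. Here $\dim_\C V=r\,d(s+2)$, so again $m$ summands are
needed.

Hence frames exist if and only if $m$ is an integer. If $A_n$ has one irreducible
module, they form a single $\widehat K$-orbit. If it has two, there are $m+1$
orbits, indexed by the multiplicities $(m_+,m_-)$ with $m_++m_-=m$. By Schur's
Lemma, the stabilizer $H\subseteq\widehat K$ of a frame is as in Table~2.

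\begin{center}
\begin{tabular}{||l|c|c|c|c|c||}\hline
$t \bmod 8$ & $0,2$ & $1$ & $3,7$ & $4,6$ & $5$\\ \hline\hline
period $8$ & $\OO_m$ & $\OO_{m_+}\times\OO_{m_-}$ & $\U_m$ & $\Sp_m$ & $\Sp_{m_+}\times\Sp_{m_-}$\\
period $2$ & $\U_m$ & $\U_{m_+}\times\U_{m_-}$ & $\U_{m_+}\times\U_{m_-}$ & $\U_m$ & $\U_{m_+}\times\U_{m_-}$\\ \hline
\end{tabular}\\[2mm]
Table 2: The stabilizer $H$ of a frame of Clifford type.
\end{center}

\nin{\bf Step 3: From $\widehat K$ to $K$.} The group $\widehat K$ is connected
except in the first three rows, where it has $2$, $4$ and $2$ components. The
complex structure $\gamma_1\gamma_2$ commutes with $H$ and with $\eps$. So $H$
acts complex linearly on $V$ in the first row, and on both eigenspaces of $\eps$
in the second and third. Therefore $H\subseteq\widehat K_e$, and each
$\widehat K$-orbit splits into $2$, $4$ and $2$ orbits of $K$, respectively.

In the second and third rows, $\widehat K$ exchanges the two classes of Euler
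elements of Clifford type, so exactly half of these orbits have entries in
$\cO_h$. This gives the factor $c$. Now apply Lemma~\ref{lem:compact}.
\end{proof}

\subsection{Boost type}

\begin{proof}[Proof of Theorem~\ref{thm:class}{\rm(II)}]
For $\so_{p,q}(\R)$, the elements of $\cO_h\cap\fp$ are the matrices
$b(u,v):=uv^\top+vu^\top$ with unit vectors $u\in\R^p$ and $v\in\R^q$, viewed in
$\R^p\oplus\R^q$. For $\so_q(\C)$, with $\fp=i\,\so_q(\R)$, they are the matrices
$b(u,v):=i(uv^\top-vu^\top)$ with orthonormal $u,v\in\R^q$. In both cases
$\tau_{b(u,v)}$ is conjugation with the orthogonal involution whose
$(-1)$-eigenspace is the plane $\R u+\R v$.

Let $(h_1,\dots,h_n)$ be a frame in $\fp$, with planes $P_i$ and involutions
$\sigma_i$. From $\sigma_ih_j\sigma_i=\pm h_j$ we get $\sigma_iP_j=P_j$. So the
$\sigma_i$ commute with each other, and in the real case also with $I_{p,q}$. In
a joint orthonormal eigenbasis, each $P_i$ is a coordinate plane, which we view as
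an edge between two basis vectors. The relation $\sigma_ih_j\sigma_i=-h_j$ means
that the two edges have exactly one common vertex. Edges that meet pairwise in
this way form a star or a triangle.

In the real case, each edge joins $\R^p$ to $\R^q$, so there are no triangles. The
frame is $(b(u,v_i))_i$ or $(b(u_i,v))_i$, with orthonormal vectors that are
unique up to a common sign. Thus the space of frames in $\fp$ is
\begin{equation}\label{eq:real}
 \big(\bS^{p-1}\times V_n(\R^q)\big)/\{\pm1\}\ \sqcup\
 \big(\bS^{q-1}\times V_n(\R^p)\big)/\{\pm1\}.
\end{equation}
In the complex case, the stars $(b(u,v_i))_i$ are parametrized by
\begin{equation}\label{eq:complex}
 V_{n+1}(\R^q)/\{\pm1\}.
\end{equation}
For $n=3$ there are also the triangles
$\pm\big(b(v_2,v_3),b(v_3,v_1),b(v_1,v_2)\big)$. Changing the sign of one $v_i$
changes the signs of two entries, so the triangles form two disjoint copies of
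$V_3(\R^q)/\{\pm1\}$.

Each of these pieces is homogeneous under $\OO_p\times\OO_q$, resp.\ $\OO_q$, so
the $K$-orbits are the connected components. The manifold $V_n(\R^q)$ is empty for
$n>q$ and connected for $n<q$. For $n=q$ it has two components, which $-1$
exchanges if and only if $q$ is odd. For $p=1$, the first piece of \eqref{eq:real}
is $V_n(\R^q)$ itself. Hence this piece has $\beta_n(p,q)$ components in all
cases. Likewise \eqref{eq:complex} has $\beta_{n+1}(2,q)$ components, and
$V_3(\R^q)/\{\pm1\}$ is connected. Now apply Lemma~\ref{lem:compact}.
\end{proof}

\subsection{Exceptional type}

\begin{proof}[Proof of Theorem~\ref{thm:class}{\rm(III)}]
The values of $\nu_2$ are those of \cite[Thm.~2.9]{MNO25}. Fix a $2$-frame
$(h,k)$, let $z:=[h,k]$, and let $\fl\cong\fsl_2(\R)$ be the span of $h,k,z$, with
Killing form $\kappa$. By \cite{Ti62},
\[ \g=(\fl\otimes E)\oplus\fd,\qquad
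   [x\otimes u,y\otimes v]=[x,y]\otimes uv+\kappa(x,y)D_{u,v}. \]
Here $E\cong\g_1(h)$ is a Jordan algebra with unit $\1$, and $\fl=\fl\otimes\1$.
The centralizer $\fd$ of $\fl$ acts on $E$ by derivations, and $D_{u,v}\in\fd$ is
skew-symmetric in $u,v$ with $D_{\1,v}=0$. In our cases $E$ is a $27$-dimensional
Albert algebra, complex for $\fe_7(\C)$ and real otherwise, and $\fd$ is its full
derivation algebra (\cite{Ja68}).

The elements negated by both $\tau_h$ and $\tau_k$ are those of the form
$x=z\otimes u$. Since $[z,[z,h]]=-h$, we have $(\ad x)^2h=-h\otimes u^2$. So
$(h,k,x)$ can only be a frame if $u^2=-\1$. Conversely, if $u^2=-\1$, then
$\fl\otimes(\R\1+\R u)\cong\fsl_2(\C)\cong\so_{1,3}(\R)$, and $h,k,x$ correspond
to the three boosts. By Lemma~\ref{lem:frame} they form a frame in $\g$.

The cubic generic minimal polynomial of $u$ has the same roots as the minimal
polynomial of $u$ (\cite[Ch.~VI]{Ja68}). Hence $u^2=-\1$ implies that the generic
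trace satisfies
\begin{equation}\label{eq:trace}
 \tr u\in\{\pm i,\pm3i\}.
\end{equation}
This is impossible for real $E$, so $\nu_3=0$ for the two real forms.

Let $\g=\fe_7(\C)$. The solutions of $u^2=-\1$ are $u=i(2f-\1)$, where $f$ is an
idempotent. The group $\Aut(E)=F_4(\C)$ is connected and acts transitively on the
primitive idempotents, with stabilizer $\Spin_9(\C)$ (\cite[Chs.~5,~7]{SV00}).
Passing from $f$ to $\1-f$, we see that it has four orbits of idempotents, given
by $\tr f=0,1,2,3$. The stabilizer $G^{(h,k)}$ acts on $E$ by automorphisms, and
faithfully because $\fl\otimes E$ generates $\g$. It contains $e^{\ad\fd}$, so it
equals $\Aut(E)$. Since $\nu_2=1$, we get $\nu_3=4$.

Finally, if $(h,k,z\otimes u)$ extended to a $4$-frame, a rotation in $\SO_4$ would
make it conjugate to $(h,k,-z\otimes u)$. Then $\tr u=-\tr u$, contradicting
\eqref{eq:trace}.
\end{proof}

\begin{ex}
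(a) Let $d\geq2$. In the Poincar\'e algebra $\R^{1,d}\rtimes\so_{1,d}(\R)$ we have
$\fz_\g(\fs)=\{0\}$, and the boosts are Euler elements. So all orthogonal tuples
are frames. They form one class for $2\le n<d$ and two classes for $n=d$, and
there are none for $n>d$.

\nin(b) The conformal algebra $\so_{2,d}(\R)$, $d\ge3$, has three classes of pairs
and one class of $n$-frames for $3\le n<d$. It has one class of $d$-frames for odd
$d$ and two for even $d$.

\nin(c) The exceptional isomorphisms provide a check on the formulas. For
$\fsl_4(\C)\cong\so_6(\C)$, both (I) and (II) give
$(\nu_2,\dots,\nu_6)=(1,3,1,2,0)$. For $\so_{4,4}(\R)$, where triality relates the
two types, both give $(\nu_2,\dots,\nu_5)=(2,2,4,0)$.
\end{ex}

\section{The fundamental groups of the orbits}\label{sec:pi1}

By Theorem~\ref{thm:red}(d), it suffices to compute $\pi_1(\cO_F)$ for frames in
simple Lie algebras. Frames of length $1$ are covered by \cite[Thm.~4.1]{MNO25}.
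For $2\le n\le q$, put
\[ \Gamma(n,q):=\begin{cases}
 \Z&\text{if } q=2,\\
 \Z_2&\text{if } n\le q-2, \text{ or } n=q \text{ is odd},\\
 \Z_4&\text{in the remaining cases with } n\equiv1,2\bmod 4,\\
 \Z_2\times\Z_2&\text{in the remaining cases with } n\equiv0,3\bmod 4.
\end{cases} \]

\begin{thm}[Fundamental groups of frame orbits]\label{thm:pi1}
Let $F$ be an $n$-frame, $n\ge2$, in a simple Lie algebra $\g$. Then
$\pi_1(\cO_F)$ is as follows.
\begin{itemize}
\item[\rm(I)] For $\fsl_{2r}(\C)$ it is cyclic of order $2^{\lfloor n/2\rfloor}$.
 For $\su_{r,r}(\C)$ it is the product of $\Z$ and a cyclic group of order
 $2^{\lfloor(n-1)/2\rfloor}$. For period $8$ it is
 $\pi_1(\widehat K_e)\times\pi_0(H)$, with $H$ as in Table~2, except when $n=2$
 and $s\in\{0,1,7\}$. For $n=2$ it is $\Z_4$ if $s=0$ and $\Z_2$ if $s=1$. For
 $n=2$ and $s=7$ it is $\Z$ if $m_+m_-=0$, and $\Z\times\Z_2$ otherwise.
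\item[\rm(II)] For frames in the first piece of \eqref{eq:real}, it is
 $\pi_1(V_n(\R^q))$ if $p=1$, it is $\Z\times\pi_1(V_n(\R^q))$ if $p=2$, and it is
 $\Gamma(n,q)$ if $p\ge3$. For the second piece, exchange $p$ and $q$. For
 $\so_q(\C)$ it is $\Gamma(n+1,q)$ for stars and $\Gamma(3,q)$ for triangles.
\item[\rm(III)] It is $\Z$ for $\fe_{7(-25)}$, and $\Z_2$ for $\fe_{7(7)}$ and
 $\fe_7(\C)$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf Clifford type.} By Lemma~\ref{lem:compact} and Subsection~\ref{subsec:cliff},
$\cO_F$ is homotopy equivalent to $\widehat K_e/H$. So
$\pi_1(\cO_F)\cong\pi_0(\widetilde H)$, where $\widetilde H$ is the preimage of $H$
in the universal covering group of $\widehat K_e$.

For period $2$, the group $H$ is connected, and we need the cokernel of
$\pi_1(H)\to\pi_1(\widehat K)$. For $s=0$, each unitary factor of $H$ acts on $V$
by $d(n)$ copies of its standard representation, so the image is
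$d(n)\Z\subseteq\Z$. For $s=1$, it acts on each eigenspace of $\eps$ by
$\ell:=d(n+1)/2$ copies, so the image is $\Z(\ell,\ell)\subseteq\Z^2$.

For period $8$, the stated product formula holds whenever the inclusion of $H$
lifts to a homomorphism into the universal covering, because then
$\widetilde H\cong\pi_1(\widehat K_e)\times H$. Extending a frame shrinks $H$, so
it suffices to find the lift for the smallest $n$ in question.
\begin{itemize}
\item For $s=4,5,6$, the group $\widehat K$ is simply connected.
\item For $(s,n)=(1,3),(2,2),(3,2)$, the group $H$ is connected and simply
 connected.
\item For $(s,n)=(0,3)$, the group $H=\U_m$ acts on $\R^{4m}$ by two copies of
 $\C^m$, so $\pi_1(H)\to\pi_1(\SO_{4m})\cong\Z_2$ is trivial.
\item For $(s,n)=(7,3)$, the group $H=\OO_m\subseteq\U_{2m}$ acts by two copies of
 its standard representation, so it lies in $\SU_{2m}$.
\end{itemize}

Three cases with $n=2$ remain. For $s=0$, the group $H=\OO_r$ acts by two copies
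of $\R^r$. So $\pi_1(H)\to\pi_1(\SO_{2r})$ is trivial and
$|\pi_0(\widetilde H)|=4$. A reflection in $H$ acts as a half turn in a plane, and
its lifts to $\Spin_{2r}$ have square $-1$. Thus $\pi_0(\widetilde H)\cong\Z_4$.
For $s=1$, the group $H=\U_r$ is embedded diagonally, and
$\pi_1(H)\to\Z_2\times\Z_2$ has the diagonal as its image. For $s=7$, we have
$H=\OO_{m_+}\times\OO_{m_-}\subseteq\U_r$, so that
\[ \pi_0(\widetilde H)\cong\{(g,l)\in\pi_0(H)\times\Z:\det g=(-1)^l\}. \]
This group is $\Z$ if $m_+m_-=0$, and $\Z\times\Z_2$ otherwise.

\nin{\bf Boost type.} We claim that each component of $V_n(\R^q)/\{\pm1\}$ has
fundamental group $\Gamma(n,q)$. This is clear for $q=2$. For $n\le q-2$, the
manifold $V_n(\R^q)$ is simply connected. For odd $n=q$, the quotient is $\SO_q$.
In the remaining cases, a component is $\SO_q/\{\1,\sigma\}$, where $\sigma$ is
diagonal with $2\lceil n/2\rceil$ entries equal to $-1$. The lifts of $\sigma$ to
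$\Spin_q$ have square $(-1)^{\lceil n/2\rceil}$, which proves the claim and
settles $\so_q(\C)$.

For $p\ge3$, the first piece of \eqref{eq:real} fibers over $V_n(\R^q)/\{\pm1\}$
with simply connected fiber $\bS^{p-1}$. For $p=1$ it is $V_n(\R^q)$. For $p=2$,
it fibers over a circle with fiber $V_n(\R^q)$. Then $q\ge3$, so
$|\pi_1(V_n(\R^q))|\le2$, and the extension of $\Z$ by this group is a direct
product.

\nin{\bf Exceptional type.} For $\fe_7(\C)$, the stabilizers $F_4(\C)$ and
$\Spin_9(\C)$ are connected and simply connected. So
$\pi_1(\cO_F)\cong\pi_1(\Inn(\g))\cong\Z_2$.

For the real forms, $F=(h,k)$ is a pair. By \cite[Thm.~2.9, App.~B]{MNO25}, the
fiber of $\cO_F\to\cO_h$ is a connected component of the set of invertible
elements in the euclidean, resp.\ split, Albert algebra. In the euclidean case the
spectral decomposition retracts it onto a point or onto the Cayley plane. In the
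split case it is $\R_+\times E_{6(6)}/F_{4(4)}$, which is homotopy equivalent to
$\Sp_4/(\Sp_3\times\Sp_1)$. These spaces are simply connected. Hence
$\pi_1(\cO_F)\cong\pi_1(\cO_h)$, which is $\Z$, resp.\ $\Z_2$, by
\cite[Thm.~4.1]{MNO25}.
\end{proof}

\section{Twists and orthogonal triples}\label{sec:twist}

Let $G$ be the simply connected group with Lie algebra $\g$. For a $2$-frame
$(h,k)$, the operator $\ad[h,k]$ is semisimple with spectrum in $\{0,\pm i\}$.
Hence
\[ \zeta_{h,k}:=\exp(2\pi[h,k]) \]
is central in $G$. For fixed $h$, these elements generate the group of twists of
wedge complements (\cite[\S5.2]{MNO25}). By \cite[Thm.~2.6]{MNO25}, an Euler
element $h$ extends to a $2$-frame if and only if it is conjugate to $-h$. The
next theorem is the analogous statement for pairs.

\begin{thm}[Extension Theorem]\label{thm:twist}
For a $2$-frame $(h,k)$ in an arbitrary Lie algebra $\g$, the following are
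equivalent:
\begin{itemize}
\item[\rm(a)] $(h,k)$ extends to a $3$-frame.
\item[\rm(b)] $(h,k)$ is conjugate to $(k,h)$.
\item[\rm(c)] $\zeta_{h,k}^2=e$.
\end{itemize}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b): Use the element of $\SO_3$ that exchanges $b_1$ and $b_2$
and negates $b_3$.

\nin(b) $\Rightarrow$ (c): The central element $\zeta_{h,k}$ is conjugate, hence
equal, to $\zeta_{k,h}=\zeta_{h,k}^{-1}$.

\nin(c) $\Rightarrow$ (a): By Theorem~\ref{thm:red}, we may assume that
$h,k\in\fs$. The group $S\subseteq G$ is the direct product of the simply
connected groups of the $\fs_j$, so every non-zero component $(h_j,k_j)$ satisfies
(c). If each of them extends to a $3$-frame in $\fs_j$, then the sum of the
corresponding homomorphisms $\so_{1,3}(\R)\to\fs_j$ maps $(b_1,b_2)$ to $(h,k)$,
and (a) follows from Lemma~\ref{lem:frame}. So we may assume that $\g$ is simple.

If $\g$ is complex, or one of $\fsl_{2r}(\bH)$, $\fu_{r,r}(\bH)$, or
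$\so_{1,q}(\R)$ with $q\ge3$, then Theorem~\ref{thm:class} gives $\nu_2=1$ and
$\nu_3>0$. So every pair extends.

Otherwise $\g$ is either hermitian, or of split type in the sense of \cite{MNO25}.
The latter means that $\g$ is $\fsl_{2r}(\R)$ or $\so_{2r,2r}(\R)$ with $r\ge2$,
$\so_{p,q}(\R)$ with $p,q\ge3$, or $\fe_{7(7)}$. Let $r$ be as in Table~1 for
Clifford type. Put $r=2$ for boost type with $p,q\ge2$, and $r=3$ for exceptional
type. We use two facts from \cite[Thm.~2.9 and the proof of Thm.~4.1]{MNO25}:
\begin{itemize}
\item The pair $(h,k)$ is conjugate to one of certain pairs $(h,k^j)$,
 $0\le j\le r$, for which $[h,k^j]=z_1+\dots+z_j-z_{j+1}-\dots-z_r$ with commuting
 elements $z_i$.
\item The element $\delta:=\exp(4\pi z_i)$ does not depend on $i$. It has infinite
 order in the hermitian case and order $2$ for split type.
\end{itemize}
Thus $\zeta_{h,k^j}^2=\delta^{2j-r}$, and (c) forces $r$ to be even. Then
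$\nu_3(\g,h)>0$ by Theorem~\ref{thm:class}; for Clifford type we have $m=r/2$.

In the hermitian case, (c) holds only for $j=r/2$. The first two entries of a
$3$-frame satisfy (c), so they represent this class. For $\fsl_{2r}(\R)$ and
$\so_{2r,2r}(\R)$, the group $\widehat K$ acts transitively on the $2$-frames of
Clifford type in $\fp$, so all of them extend. For boost type with $p,q\ge3$,
every star with two edges can be enlarged by a third edge.
\end{proof}

\begin{rem}
The equivalence of (a) and (b) has no analog for triples. In $\so_{2,3}(\R)$ we
have $\nu_3=1$ and $\nu_4=0$. So every $3$-frame is conjugate to all its
reorderings, but none extends to a $4$-frame.
\end{rem}

\section{Outlook}

In the Spin--Statistics Theorem of \cite{MNO26}, the twisted commutation relations
of complementary wedges are governed by the elements $\zeta_{h,k}$.
Theorem~\ref{thm:twist} shows that $\zeta_{h,k}^2=e$, the group-theoretic form of
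the Bose--Fermi alternative, holds exactly when $h$ and $k$ are perpendicular
boosts in a subalgebra $\so_{1,3}(\R)$. For any symmetry algebra,
Theorems~\ref{thm:red} and~\ref{thm:class} list the Lorentz subalgebras whose
boosts are Euler elements. It would be interesting to study the Lorentz covariant
subnets attached to inequivalent frames.

\end{document}
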